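\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{conv}{Convention}

\newcommand{\Koz}{\textbf{Koz}}
\newcommand{\Hyb}{\textbf{Hyb}}
\newcommand{\Fix}{\textbf{Fix}}
\newcommand{\Lab}{\textbf{Lab}}
\newcommand{\GF}{\mu\mathrm{GF}}
\newcommand{\bfi}{\mathsf{i}}
\newcommand{\bfj}{\mathsf{j}}
\newcommand{\at}[1]{\mathsf{#1}\!:\!}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\E}{\mathsf{E}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\pr}{\mathsf{par}}
\newcommand{\vi}{\vec{\imath}}
\newcommand{\vj}{\vec{\jmath}}

\title{Complete proof systems with induction for the hybrid $\mu$-calculus and guarded fixpoint logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

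\begin{document}
\maketitle

\begin{abstract}
We prove that Kozen's axiomatization, with the usual axioms for nominals, converse and the global modality, is complete for the full hybrid $\mu$-calculus. The result also holds for its sublanguages, including the two-way $\mu$-calculus. The same method shows that first-order logic with fixpoint induction is complete for guarded fixpoint logic, and for guarded negation fixpoint logic with parameters.
\end{abstract}

\section{Introduction}

There are two standard ways to reason about fixpoints in a finitary calculus. One is an explicit induction rule, as in Kozen's axiomatization of the modal $\mu$-calculus \cite{Koz}, proved complete by Walukiewicz \cite{Wal}. The other is circular reasoning, as in the cut-free systems of Jungteerapanich \cite{Jun} and Stirling \cite{Sti}. Circular proofs with cut simulate induction easily, and the difficulty lies in the opposite direction. That direction fails for first-order inductive definitions \cite{BT}. For the modal $\mu$-calculus, the translation proposed in \cite{AL} starts from a system that later turned out to be incomplete \cite{Klo}; see \cite{Tam} for the present situation.

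Enqvist \cite{Enq} gave a cut-free circular system for the $\mu$-calculus with nominals and satisfaction operators. He asked for an extension to converse modalities, which belong to the full hybrid $\mu$-calculus of Sattler and Vardi \cite{SV}. He also suggested that circular and, in the end, ordinary calculi should exist for guarded fixpoint logic \cite{GW}. Later work has concentrated on the two-way $\mu$-calculus \cite{Var}, which has converse but no nominals. Besides an earlier infinitary system \cite{AJL}, it now has circular systems with restricted cuts \cite{AELMV,KV}. Completeness of induction is known for converse PDL \cite{Par} and for flat fixpoint logics with converse \cite{Flat}. To our knowledge it was not known for the two-way $\mu$-calculus, the hybrid $\mu$-calculus or guarded fixpoint logic.

In this paper we show that induction is enough for all of these logics. Kozen's system with the expected modal axioms is complete for every combination of nominals, converse and the global modality (Theorem \ref{t:hyb}). First-order logic with induction is complete for guarded fixpoint logic, even if only guarded invariants are allowed (Theorem \ref{t:gf}). With arbitrary invariants it is complete for guarded negation fixpoint logic \cite{BCS}, even with unguarded parameters in the style of \cite{BBV} (Theorem \ref{t:gn}). Neither of the two syntactic conditions in the last result can be dropped. Unlike the system of \cite{Enq}, our calculi contain cut, in the form of modus ponens. There is a reason for this: we show that the standard labelled calculus with converse has no cut-free circular proof of a simple valid formula. On the other hand, a single cut against a conjunction of axioms gives a complete circular system.

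Our method is a reduction to the ordinary $\mu$-calculus. We show that every valid formula is a global consequence there of finitely many axioms, and then apply Walukiewicz's theorem. For converse PDL such a reduction is due to De Giacomo \cite{DG}, who instantiates the converse axiom with formulas from the Fischer--Ladner closure. French \cite{Fre} has also transferred results from the one-way to the two-way $\mu$-calculus. The new step is to instantiate the converse axiom with formulas describing monadic second-order types, which exist by the work of Janin and Walukiewicz \cite{JW}. These instances ensure that the type of a node in a two-way tree can be read off from the subtree below it.

\section{Preliminaries}

\subsection{The hybrid $\mu$-calculus}

A \emph{vocabulary} consists of a finite set of nominals and a finite set of actions. There is an action $@_\bfi$ for each nominal $\bfi$, and there may be a \emph{global} action $\mathsf{e}$. All other actions are \emph{ordinary}. Some ordinary actions are declared \emph{invertible}, and on these we are given an involution $a\mapsto\breve a$. Formulas are generated by the grammar
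$$\varphi ::= \bot \mid p \mid \bfi \mid \neg\varphi \mid \varphi\vee\varphi \mid \dia{a}\varphi \mid \mu x.\varphi,$$
where $p,x$ are propositional variables and $x$ occurs only positively in the body of $\mu x.\varphi$. The other connectives, $[a]$ and $\nu$ are abbreviations. We write $\at{i}\varphi$ for $\dia{@_\bfi}\varphi$ and $\E\varphi$ for $\dia{\mathsf e}\varphi$. Variables and nominals together are called \emph{letters}.

\begin{defi}
A \emph{plain model} $N=(W,(R_a)_a,V)$ has an arbitrary binary relation $R_a$ on $W$ for each action and an arbitrary set $V(p)\subseteq W$ for each letter. Truth $N,w\Vdash\varphi$ is defined as in the modal $\mu$-calculus. The model is \emph{hybrid} if $R_{\breve a}$ is the converse of $R_a$ for invertible $a$, each $V(\bfi)$ is a singleton, $R_{@_\bfi}=W\times V(\bfi)$ and $R_{\mathsf e}=W\times W$. A formula is \emph{valid} if it holds at all points of all hybrid models.
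\end{defi}

Without invertible actions and $\mathsf e$ this is the logic of \cite{Enq}. With invertible actions only it is the two-way $\mu$-calculus, and with all features it is the logic of \cite{SV}.

\subsection{Kozen's system}

The system \Koz{} extends the multi-modal logic $\mathbf K$ by the axiom and rule
$$\varphi[\mu x.\varphi/x]\to\mu x.\varphi, \qquad\qquad \frac{\varphi[\psi/x]\to\psi}{\mu x.\varphi\to\psi}.$$

\begin{theo}[Walukiewicz \cite{Wal}]\label{t:wal}
Every formula that holds at all points of all plain models is provable in \Koz.
\end{theo}

A \emph{rooted model} $(N,w)$ is a plain model in which every point is reachable from $w$. It is a \emph{$\Delta$-model} if all formulas in $\Delta$ hold at all its points. The following terminology will save us from listing axiom instances.

\begin{defi}
Let $\Lambda$ be a set of formulas. A statement about rooted models holds \emph{eventually} (for $\Lambda$) if there is a finite $\Delta\subseteq\Lambda$ such that it holds for all $\Delta$-models.
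\end{defi}

If each of finitely many statements holds eventually, then so does their conjunction. For a formula $\delta$, put $\delta^*:=\nu x.(\delta\wedge\bigwedge_a[a]x)$ with $x$ fresh.

\begin{prop}\label{p:global}
If $\psi$ is eventually true at the root, then $\psi$ is derivable in \Koz{} with the members of $\Lambda$ as additional axioms.
\end{prop}

\begin{proof}
Let $\delta$ be the conjunction of a witnessing set $\Delta$. A point satisfying $\delta^*$ generates a $\Delta$-model, so $\delta^*\to\psi$ is provable by Theorem \ref{t:wal}. From $\delta$ we derive $\delta^*$ by the dual of the induction rule, with invariant $\top$.
\end{proof}

\subsection{Trees and types}

The \emph{$\omega$-expansion} $T(N,v)$ of a plain model at a point $v$ is the tree whose nodes are the sequences
$$s=v_0\,(a_1,n_1,v_1)\cdots(a_l,n_l,v_l)$$
with $v_0=v$, $n_j\in\omega$ and $v_{j-1}R_{a_j}v_j$. We put $\last(s)=v_l$. There is an $a$-edge from $s$ to each of its \emph{$a$-children} $s\,(a,n,v')$, and $s$ carries the letters true at $\last(s)$. We write $s\Vdash\varphi$ for $N,\last(s)\Vdash\varphi$. The next result is the main lemma behind the expressive completeness theorem for monadic second-order logic (MSO).

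\begin{theo}[Janin and Walukiewicz \cite{JW}]\label{t:jw}
For every MSO-sentence $\theta$ there is a formula $\chi$ such that, for all plain models $N$ and points $v$, we have $N,v\Vdash\chi$ if and only if $T(N,v)\models\theta$.
\end{theo}

Fix a number $r$ and a finite set of letters. The \emph{type} of a structure with a distinguished element is the set of MSO-formulas of quantifier rank at most $r$, over these letters and the edge relations, that the element satisfies. There are finitely many types, and each is defined by one MSO-formula.

We use the composition theorem for MSO \cite{Mak}: the rank $r$ theory of a disjoint union $(S\sqcup S',s,s')$ is determined by the types of $(S,s)$ and $(S',s')$. For invertible $a$, let $(S,s)\oplus_a(S',s')$ be the disjoint union with a new $a$-edge $(s,s')$, a new $\breve a$-edge $(s',s)$, and $s$ distinguished. The new edges are definable from $s,s'$ without quantifiers. Hence $\oplus_a$ induces an operation on types.

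\section{Changing the root of a tree}

In this section we prove the lemma on which all our completeness results depend. The \emph{converse axioms} are the formulas
$$\varphi\to[a]\dia{\breve a}\varphi \qquad (a \text{ invertible}).$$

\begin{defi}
The \emph{two-way expansion} $S(N,v)$ is obtained from $T(N,v)$ by adding an $\breve a$-edge $(t,s)$ for each $a$-edge $(s,t)$ with $a$ invertible. A node is \emph{reversible} if all actions occurring in it are invertible.
\end{defi}

Fix a rank and a finite set of letters, and let $\tp(v)$ be the type of the root of $S(N,v)$. The structure $S(N,v)$ and its root are first-order definable in $T(N,v)$. So Theorem \ref{t:jw} provides, for each type $\tau$, a \emph{type formula} $\delta_\tau$ which holds at $v$ exactly when $\tp(v)=\tau$.

\begin{lemma}\label{l:root}
Suppose the converse axioms for all the type formulas $\delta_\tau$ hold everywhere in the plain model $N$. Then for every point $v$ and every reversible node $s$ of $S(N,v)$, the type of $(S(N,v),s)$ is $\tp(\last(s))$.
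\end{lemma}

\begin{proof}
In an $\omega$-expansion every child has infinitely many siblings with isomorphic subtrees. Adding or removing one of them does not change the isomorphism type. In particular, for invertible $b$,
\begin{equation}\label{e:absorb}
u R_b u' \quad\text{implies}\quad \tp(u)\oplus_b\tp(u')=\tp(u).
\end{equation}

Put $S=S(N,v)$. We use induction on the length of the node, the case of the root being the definition of $\tp$. Let $t$ be an $a$-child of $s$, with $a$ invertible and $s$ reversible. Put $u=\last(t)$ and $\tau=\tp(\last(s))$. Cutting the edge between $s$ and $t$ leaves two pieces. The piece containing $t$ is a copy of $S(N,u)$ with root $t$. The other piece, with $s$ distinguished, is isomorphic to $(S,s)$, and so has type $\tau$ by the induction hypothesis. Hence $(S,t)$ has type $\tp(u)\oplus_{\breve a}\tau$.

Now $\delta_\tau$ holds at $\last(s)$, so the converse axiom gives a point $u'$ with $uR_{\breve a}u'$ and $\tp(u')=\tau$. By (\ref{e:absorb}), the type of $(S,t)$ is $\tp(u)$.
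\end{proof}

\section{Proofs for the hybrid $\mu$-calculus}

\subsection{The system \Hyb}

Given a vocabulary, \Hyb{} extends \Koz{} by the converse axioms and by those of the following schemes that belong to the language. Here $a$ ranges over all actions.
$$\begin{array}{ll@{\qquad\quad}ll}
(\mathsf{N1}) & \at{i}\neg\varphi\leftrightarrow\neg\,\at{i}\varphi & (\mathsf{G1}) & \varphi\to\E\varphi\\
(\mathsf{N2}) & \at{i}\bfi & (\mathsf{G2}) & \dia{a}\E\varphi\to\E\varphi\\
(\mathsf{N3}) & \bfi\wedge\varphi\to\at{i}\varphi & (\mathsf{G3}) & \E\varphi\to[a]\E\varphi\\
(\mathsf{N4}) & \dia{a}\at{i}\varphi\to\at{i}\varphi
\end{array}$$
For the two-way $\mu$-calculus, \Hyb{} is just \Koz{} with the converse axioms.

\begin{conv}
In this section $\Lambda$ is the set of all instances of the converse axioms, $(\mathsf{N1})$--$(\mathsf{N4})$ and $(\mathsf{G1})$--$(\mathsf{G3})$. It is closed under substitution for propositional variables.
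\end{conv}

\begin{lemma}\label{l:nom}
For each $\varphi$ and $\bfi$, the following hold eventually.
\begin{enumerate}
\item Some point satisfies $\bfi$. If $v$ is such a point and $u$ is any point, then $u$ satisfies $\at{i}\varphi$ if and only if $v$ satisfies $\varphi$.
\item A point satisfies $\E\varphi$ if and only if some point satisfies $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By $(\mathsf{N4})$ for $\varphi$ and $\neg\varphi$, together with $(\mathsf{N1})$, the formula $\at{i}\varphi$ has the same truth value at both ends of every edge. As the model is rooted, this value is constant. At a point satisfying $\bfi$ it equals the value of $\varphi$, by $(\mathsf{N3})$ for $\varphi$ and $\neg\varphi$ and by $(\mathsf{N1})$. Such a point exists by $(\mathsf{N2})$.

Likewise, $\E\varphi$ has a constant value by $(\mathsf{G2})$ and $(\mathsf{G3})$. If $\varphi$ holds somewhere then this value is true, by $(\mathsf{G1})$. The converse follows from the semantics of a diamond.
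\end{proof}

\subsection{Completeness}

Let $S$ be a plain model in which every nominal holds somewhere and $R_{\breve a}$ is the converse of $R_a$ for all invertible $a$. Let $\approx$ be the least equivalence relation that relates any two points sharing a nominal, and let $\pi$ be the quotient map. We obtain a hybrid model $H(S)$ on the quotient by taking $\pi$-images of the letters and ordinary relations, and giving $@_\bfi$ and $\mathsf e$ their intended meaning.

For a rooted model $(N,w)$ we abbreviate $H(S(N,w))$ to $H$. By Lemma \ref{l:nom}, it is eventually defined. We write $|\chi|$ for the set of nodes $s$ of $S(N,w)$ with $s\Vdash\chi$, and $[\![\psi]\!]$ for the truth set of $\psi$ in $H$.

\begin{lemma}\label{l:local}
For each formula $\psi$ there is a finite set $C_\psi$ of formulas such that, eventually, $\pi^{-1}[\![\psi]\!]=|\chi|$ for some $\chi\in C_\psi$.
\end{lemma}

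\begin{proof}
There is an MSO-formula $\theta(x)$ which holds of a point $s$ in any $S$ as above exactly when $H(S),\pi(s)\Vdash\psi$. Indeed, $\approx$ is a transitive closure, subsets of the quotient correspond to $\approx$-closed sets, and least fixpoints are intersections of prefixed points. Take types for the rank and letters of $\theta$, and let $C_\psi$ consist of all disjunctions of type formulas. Assume the hypothesis of Lemma \ref{l:root}, and put $S=S(N,w)$. It suffices to show that, for this fixed $S$, the truth of $\theta(s)$ depends only on $\tp(\last(s))$.

Let $s_0$ be the shortest initial segment of $s$ after which only invertible actions occur in $s$. No edge of $S$ leaves the subtree at $s_0$. Let $S_0$ be a disjoint copy of this subtree, and $s'$ the copy of $s$. The map $f:S\sqcup S_0\to S$ that folds the copy onto the original is a surjective bounded morphism. Each point of $H(S\sqcup S_0)$ is either a single node carrying no nominal, or the whole $f$-preimage of a named point of $H(S)$. So $f$ induces a surjective bounded morphism $H(S\sqcup S_0)\to H(S)$, and therefore
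$$S\models\theta(s) \quad\text{if and only if}\quad S\sqcup S_0\models\theta(s').$$
By the composition theorem, the right-hand side depends only on $S$ and the type of $(S_0,s')$. Since $S_0\cong S(N,\last(s_0))$ and $s'$ is reversible in it, that type is $\tp(\last(s))$ by Lemma \ref{l:root}.
\end{proof}

\begin{lemma}\label{l:truth}
For each formula $\psi$, eventually $\pi^{-1}[\![\psi]\!]=|\psi|$.
\end{lemma}

\begin{proof}
We use induction on $\psi$. By Lemma \ref{l:nom}, each set $|\chi|$ is eventually closed under $\approx$. This settles the case of letters, and the Boolean cases are immediate. The cases $\at{i}\varphi$ and $\E\varphi$ follow from Lemma \ref{l:nom}, since every point of $N$ is of the form $\last(s)$.

\paragraph{Case: $\psi=\dia{a}\varphi$ with $a$ ordinary.}
If $s\Vdash\psi$ then some $a$-child of $s$ satisfies $\varphi$, and the induction hypothesis gives $\pi(s)\in[\![\psi]\!]$. Conversely, let $\pi(s)\in[\![\psi]\!]$. By the induction hypothesis there are $s'\approx s$ and an $a$-edge $(s',t)$ with $t\Vdash\varphi$. If $t$ is an $a$-child of $s'$ then $s'\Vdash\psi$. Otherwise $s'$ is an $\breve a$-child of $t$, and $s'\Vdash\psi$ follows from the axiom $\varphi\to[\breve a]\dia{a}\varphi$. Since $|\psi|$ is closed under $\approx$, we get $s\Vdash\psi$.

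\paragraph{Case: $\psi=\mu x.\varphi$.}
Let $F$ be the operator that $\varphi$ defines on subsets of $H$, so that $[\![\psi]\!]$ is its least fixpoint. Given a formula $\chi$, let $N_\chi$ be $N$ with $x$ reinterpreted as the truth set of $\chi$. If $\Delta$ witnesses the induction hypothesis for $\varphi$, then $\Delta[\chi/x]\subseteq\Lambda$, and $N_\chi$ is a $\Delta$-model whenever $N$ is a $\Delta[\chi/x]$-model. So, eventually,
\begin{equation}\label{e:step}
\pi^{-1}F(\pi|\chi|)=|\varphi[\chi/x]|.
\end{equation}
We require this for the finitely many formulas $\chi\in C_\psi\cup\{\psi\}$.

For $\chi=\psi$, equation (\ref{e:step}) reads $\pi^{-1}F(\pi|\psi|)=|\psi|$. So $|\psi|$ is closed under $\approx$, and $\pi|\psi|$ is a fixpoint of $F$. Hence $\pi^{-1}[\![\psi]\!]\subseteq|\psi|$.

Next, by Lemma \ref{l:local} choose $\chi\in C_\psi$ with $\pi^{-1}[\![\psi]\!]=|\chi|$. As $[\![\psi]\!]$ is a fixpoint of $F$, equation (\ref{e:step}) gives $|\varphi[\chi/x]|=|\chi|$. Thus the truth set of $\chi$ is a fixpoint of $\varphi$ in the plain model $N$. Hence $|\psi|\subseteq|\chi|=\pi^{-1}[\![\psi]\!]$.
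\end{proof}

We can now prove the first main result.

\begin{theo}[Soundness and completeness]\label{t:hyb}
For every vocabulary, a formula is valid if and only if it is provable in \Hyb.
\end{theo}

\begin{proof}
The axioms are valid and the rules preserve validity. A valid formula holds everywhere in $H$, so by Lemma \ref{l:truth} it is eventually true at the root of $N$. Proposition \ref{p:global} gives a proof in \Hyb.
\end{proof}

\subsection{Circular proofs}

Call a formula \emph{modally guarded} if each occurrence of a bound variable is separated from its binder by a modality. This is assumed of all formulas in \cite{Enq}. Stirling's cut-free circular calculus \cite{Sti} proves every such formula that holds throughout all plain models.

\begin{coro}
Extend Stirling's calculus by cut and by initial sequents $\delta^*$, where $\delta$ is a finite conjunction of members of $\Lambda$. Then every valid modally guarded formula $\psi$ has a circular proof whose only cut is its last inference.
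\end{coro}

\begin{proof}
The axioms used for Lemma \ref{l:truth} are built by substitution from nominals, subformulas of $\psi$ and Boolean combinations of type formulas. Type formulas can be chosen modally guarded \cite{Koz}, and then so is the conjunction $\delta$ of these axioms. As in Proposition \ref{p:global}, $\delta^*\to\psi$ holds throughout all plain models, so it has a cut-free circular proof. Cut it against $\delta^*$.
\end{proof}

To see why some cut is to be expected, consider the standard labelled calculus \Lab{} for one action and its converse, with formulas in negation normal form. A sequent is a finite set of labelled formulas $\at{i}\varphi$, read disjunctively, and of edges $\bfi\to\bfj$, read as assumptions. Axioms are the sequents containing some $\at{i}p$ and $\at{i}\neg p$. Read upwards, the rules are:
\begin{itemize}
\item the usual rules for $\vee$, $\wedge$ and fixpoint unfolding at a label;
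\item given $\at{i}\Box\varphi$, add $\bfi\to\bfj$ and $\at{j}\varphi$ for a fresh $\bfj$;
\item given $\at{i}\Diamond\varphi$ and $\bfi\to\bfj$, add $\at{j}\varphi$;
\item the mirror images of the last two rules, for $\Box^-$ and $\Diamond^-$;
\item weakening, and passing from $f(\Gamma)$ to $\Gamma$ for any map $f$ on labels.
\end{itemize}
The modal rule of \cite{Enq} is derivable from these. A \emph{proof} is a possibly infinite derivation whose leaves are axioms and whose infinite branches each carry a \emph{good trace}. This is a trace on which the outermost variable unfolded infinitely often is a $\nu$-variable. A circular proof unfolds to a proof with a bounded number of labels per sequent. The next result is similar in spirit to the incompleteness theorem for transitive closure logic in \cite{DasG}.

\begin{prop}\label{p:nocut}
Let $\zeta=\mu y.(p\vee\Diamond^-y)$ and $\xi=\nu x.(\Box x\wedge\zeta)$. The sequent $\at{r}\neg p,\ \at{r}\xi$ is valid, but has no \Lab-proof with a bounded number of labels per sequent.
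\end{prop}

\begin{proof}
If $p$ holds at a point, then from every point reachable from it one can walk back to $p$. So the sequent is valid. Suppose it has a proof with at most $n$ labels per sequent. We choose a branch, giving each label in each of its sequents a \emph{depth}. The label $\mathsf r$ starts at depth $0$. A fresh label introduced for $\at{i}\Box\xi$ gets the depth of $\bfi$ plus one. Under the last rule a label inherits the depth of its $f$-image, and otherwise depths are kept. Every edge then increases depth by one. At an application of the $\wedge$-rule to $\at{i}(\Box\xi\wedge\zeta)$, we follow the premise for $\Box\xi$ if $\bfi$ has depth less than $n$, and the premise for $\zeta$ otherwise.

Call a label \emph{anchored} in a sequent if it is reachable along the edges of that sequent from a label of depth $0$. Anchored labels have depth less than $n$. The following hold along the branch:
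\begin{enumerate}
\item $\neg p$ occurs only at depth $0$, and $\Box\xi$ only at depths less than $n$;
\item $\zeta$, $p\vee\Diamond^-\zeta$, $p$ and $\Diamond^-\zeta$ occur only at unanchored labels.
\end{enumerate}
For the second item, note that predecessors of unanchored labels are unanchored. Adding an edge to a fresh label, or weakening, never anchors an old label. Finally, if $\bfj$ is anchored in $\Gamma$ then $f(\bfj)$ is anchored in $f(\Gamma)$.

So the branch contains no axiom and is infinite. A good trace on it must unfold $\xi$ infinitely often, and hence never enters $\zeta$. It therefore passes through the $\Box$-rule infinitely often, with unboundedly increasing depth. This contradicts the first item.
\end{proof}

\section{Proofs for guarded fixpoint logics}

In this section we apply Lemma \ref{l:root} to first-order fixpoint logics. We code structures by trees as in \cite{GW,GHO}, and use Henkin semantics for fixpoints as in \cite{GtC}.

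\subsection{The system \Fix}

Let $\sigma$ be a finite signature of relation symbols and constants $c_1,\dots,c_m$. Formulas of least fixpoint logic (LFP) are built from atoms $R\vec t$, $t=t'$ and $X\vec t$ by $\neg,\wedge,\vee,\exists$ and the construct $[\mu X\vec x.\varphi](\vec t\,)$, where $X$ is positive in $\varphi$. The body $\varphi$ may have free variables besides $\vec x$.

The system \Fix{} is a Hilbert calculus for classical first-order logic with equality, applied to LFP-formulas without free relation variables, modulo renaming of bound variables. It has two further axiom schemes, where $\Phi$ stands for $[\mu X\vec x.\varphi](\vec x)$:
\begin{align*}
(\mathsf{Pre})\quad&\forall\vec x\,(\varphi[\Phi/X]\to\Phi),\\
(\mathsf{Ind})\quad&\forall\vec x\,(\varphi[\psi/X]\to\psi)\to\forall\vec x\,(\Phi\to\psi).
\end{align*}
It is clearly sound.

\begin{defi}[\cite{GW}]
\emph{Guarded fixpoint logic} $\GF$ is the fragment of LFP with the following restrictions. Quantifiers occur only in the form $\exists\vec y\,(\alpha\wedge\varphi)$, where $\alpha$ is a $\sigma$-atom or an equality containing $\vec y$ and all free individual variables of $\varphi$. The body of $\mu X\vec x.\varphi$ has no free individual variables other than $\vec x$.

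A \Fix-proof is \emph{guarded} if, in each of its instances of $(\mathsf{Pre})$ and $(\mathsf{Ind})$, the formulas $\Phi$ and $\psi$ are in $\GF$ and have no free variables other than $\vec x$.
\end{defi}

We fix a sentence $\varphi_0$, in which no variable is bound twice, and treat two cases in parallel. In the \emph{guarded case}, $\varphi_0$ is in $\GF$ and $\neg\varphi_0$ has no guarded proof. In the \emph{general case}, $\neg\varphi_0$ has no proof.

Henkin's construction uses only the first-order axioms and rules. It yields a countable $\sigma$-structure $M$ and a truth relation $M\Vdash\psi(\vec d\,)$ for LFP-formulas. This relation obeys the usual clauses for atoms, connectives and quantifiers, and makes $\varphi_0$ and all permitted instances of $(\mathsf{Pre})$ and $(\mathsf{Ind})$ true. Call a relation on $M$ \emph{admissible} if it is defined under $\Vdash$ by a $\GF$-formula in the guarded case, or by an LFP-formula with parameters from $M$ in the general case.

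Two formulas defining the same admissible relation are interchangeable when substituted for a relation variable. This follows by induction on the surrounding formula, where $(\mathsf{Pre})$ and $(\mathsf{Ind})$ give the two inclusions for a fixpoint. So we may assign admissible relations to relation variables. The body of a fixpoint then defines an operator $G$ on admissible relations, and the fixpoint denotes the least admissible $P$ with $G(P)\subseteq P$. In the guarded case these remarks concern $\GF$-formulas only.

\subsection{Unravelling a Henkin structure}

Choose $k$ so that $k-m$ exceeds the arities in $\sigma$ and the number of variables in $\varphi_0$. Write $[k]=\{1,\dots,k\}$. Given a tuple over $M$, consider the set of its entries that are not values of constants. In the general case, the tuple is \emph{small} if this set has at most $k-m$ elements. In the guarded case, it is \emph{small} if this set has at most one element or is covered by a tuple in some $R^M$.

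Let $K$ be the set of small $k$-tuples beginning with $c_1^M,\dots,c_m^M$. For $\vi\in[k]^n$ put $\vec d\,[\vi\,]=(d_{i_1},\dots,d_{i_n})$. The small tuples are exactly the tuples $\vec d\,[\vi\,]$ with $\vec d\in K$.

For each formula $\xi(y_1,\dots,y_k)$ there is a formula, positive in $\xi$, which expresses
\begin{equation}\label{e:proj}
\vec x=\vec y\,[\vi\,]\ \text{ for some }\vec y\in K\text{ satisfying }\xi.
\end{equation}
In the guarded case it can be chosen in $\GF$ if $\xi$ is. To see this, write (\ref{e:proj}) as a finite disjunction of formulas $\exists\vec z\,(\alpha(\vec z)\wedge\vec x=\vec t\,[\vi\,]\wedge\xi(\vec t\,))$. Here $\alpha$ is $R\vec z$ or $z=z$, and $\vec t$ is a list of constants and variables from $\vec z$ beginning with $c_1,\dots,c_m$. Eliminate each $z$ that is equated with some $x_l$ by substituting $x_l$ for it, and move the remaining equalities out of the quantifier. In particular, $K$ and the set of small $n$-tuples are admissible.

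\paragraph{The modal language.}
We use the vocabulary whose actions are the relations $a\subseteq[k]^2$ containing $(j,j)$ for all $j\le m$. All are invertible, with $\breve a$ the transpose of $a$. On $K$, put $\vec d\,R_a\,\vec d'$ if $d_i=d'_j$ for all $(i,j)\in a$. Take a variable $p_A$ for each admissible $A\subseteq K$.

Every modal formula $\chi$ receives an admissible value $\|\chi\|\subseteq K$. The variable $p_A$ has value $A$, and any other variable has value $\emptyset$. Connectives and modalities are evaluated in $(K,(R_a)_a)$, and $\mu$ denotes the least admissible prefixed point. These values exist because, by (\ref{e:proj}), modal formulas translate into formulas with $k$-ary fixpoints, which in the guarded case belong to $\GF$.

\begin{conv}
From now on $\Lambda=\{\chi\mid\|\chi\|=K\}$.
\end{conv}

This set contains the converse axioms and the axioms of \Koz, and is closed under the rules of \Koz. By Proposition \ref{p:global}, any formula that is eventually true at the root belongs to $\Lambda$. Since $\bot\notin\Lambda$, every finite $\Delta\subseteq\Lambda$ has a $\Delta$-model.

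Let $\sigma^+$ extend $\sigma$ by a symbol for each admissible relation. We treat $R\in\sigma$ as the symbol for $R^M$, and write $L$ for the symbol for $M^n$, for any $n$. For admissible $P\subseteq M^n$ and $\vi\in[k]^n$, let $P_{\vi}$ be the variable $p_A$ where $A=\{\vec d\in K\mid\vec d\,[\vi\,]\in P\}$. When $P$ is equality and $\vi=(i,j)$, we call this variable $q_{ij}$.

\paragraph{Decoding.}
The set $\Lambda$ contains formulas saying that the $q_{ij}$ describe an equivalence relation on $[k]$. For $(i,j),(i',j')\in a$ it also contains $q_{ii'}\to[a]q_{jj'}$ and $\neg q_{ii'}\to[a]\neg q_{jj'}$. We consider only rooted models $(N,w)$ in which these finitely many formulas hold everywhere.

Give each node $s$ of $S(N,w)$ a \emph{bag} $\{s[1],\dots,s[k]\}$, where $s[i]=s[j]$ if and only if $s\Vdash q_{ij}$. Then identify $s[i]$ with $t[j]$ whenever $t$ is an $a$-child of $s$ and $(i,j)\in a$. Each edge of the tree glues two bags along a partial bijection. So no further identifications occur within a bag, and the nodes whose bags contain a given element form a subtree. We make the resulting set into a $\sigma^+$-structure $D=D(N,w)$ by putting
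$$c_j^D=s[j]\ \text{ for any }s,\qquad P^D=\{s[\vi\,]\mid s\Vdash P_{\vi}\}.$$
Fixpoints have their standard meaning in $D$. A tuple of $D$ is \emph{local} if it lies in one bag.

\begin{defi}
A $\sigma^+$-formula is \emph{tame} if all its fixpoints have the form $\mu X\vec x.(L\vec x\wedge\psi)$. We write $\psi^\circ$ for the tame formula obtained from $\psi$ by inserting the conjunct $L\vec x$ in the body of every fixpoint.
\end{defi}

\begin{lemma}\label{l:lift}
Let $P,Q$ be admissible relations.
\begin{enumerate}
\item[(a)] Eventually, $s[\vi\,]\in P^D$ if and only if $s\Vdash P_{\vi}$, for all $s$ and $\vi$. In particular, for each arity, $L^D$ is eventually the set of local tuples.
\item[(b)] A quantifier-free first-order $\sigma^+$-formula that holds of all small tuples in $M$ eventually holds of all local tuples in $D$.
\item[(c)] If $P$ consists of small tuples and $Q$ is a projection of $P$, then eventually $Q^D$ is the corresponding projection of $P^D$.
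\item[(d)] If eventually $P^D\subseteq Q^D$, then every small tuple of $P$ is in $Q$.
\item[(e)] For each tame $\psi(\vec x)$ without free relation variables there is an admissible relation $P'$ such that, eventually, $\psi$ and $P'$ hold of the same local tuples in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $s[\vi\,]=t[\vj\,]$, then this tuple is passed along every edge of the path from $s$ to $t$. It therefore suffices that $\Lambda$ contains $\bigwedge_lq_{i_lj_l}\to(P_{\vi}\leftrightarrow P_{\vj})$ and, whenever all $(i_l,j_l)$ are in $a$, the formulas $P_{\vi}\to[a]P_{\vj}$ and $\neg P_{\vi}\to[a]\neg P_{\vj}$.

(b) At a tuple $s[\vi\,]$, each atom is equivalent by (a) to a variable at $s$. The resulting Boolean combination of variables is in $\Lambda$, and there are finitely many $\vi$.

(c) Say the projection is onto an initial list of coordinates. One inclusion follows from (b). For the other, let $a(\vi,\vj)$ be the action consisting of the pairs $(i_l,j_l)$ and the pairs $(j,j)$ for $j\le m$. Since the tuples of $P$ are small, $\Lambda$ contains
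$$Q_{\vi}\to\bigvee_{\vj,\vj\,'}\dia{a(\vi,\vj)}P_{\vj\,\vj\,'}.$$
An $a(\vi,\vj)$-child $t$ of $s$ has $t[\vj\,]=s[\vi\,]$, so it supplies the required extension.

(d) By (a), $P_{\vi}\to Q_{\vi}$ is eventually true at the root, and hence is in $\Lambda$.

(e) For each $\vi$, the set of nodes $s$ with $D\models\psi(s[\vi\,])$ is MSO-definable in $S(N,w)$, uniformly in $(N,w)$. Indeed, an element of $D$ is coded by a node and an index, and equality of codes is a transitive closure. A set of local $n$-tuples is coded by $k^n$ sets of nodes, so tame fixpoints can be expressed. All nodes are reversible, so by Lemma \ref{l:root} our set is eventually $\{s\mid s\Vdash\chi_{\vi}\}$ for a fixed disjunction $\chi_{\vi}$ of type formulas. Put
$$P'=\{\vec d\,[\vj\,]\mid \vj\in[k]^n,\ \vec d\in\|\chi_{\vj}\|\}.$$
This is admissible by (\ref{e:proj}), and $\Lambda$ contains
$$\chi_{\vi}\to P'_{\vi}\qquad\text{and}\qquad P'_{\vi}\to\bigvee_{\vj}\dia{a(\vi,\vj)}\chi_{\vj}.$$
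The first formula shows that $\psi(s[\vi\,])$ implies $P'(s[\vi\,])$. By the second, $P'(s[\vi\,])$ gives a child $t$ with $t[\vj\,]=s[\vi\,]$ and $\psi(t[\vj\,])$.
\end{proof}

\subsection{Completeness for guarded fixpoint logic}

\begin{theo}[Completeness]\label{t:gf}
Every valid sentence of $\GF$ has a guarded \Fix-proof.
\end{theo}

\begin{proof}
It suffices to find a model of $\varphi_0$ in the guarded case. Let $\psi(\vec x)$ be a $\GF$-formula whose free relation variables have been assigned admissible relations, which we read as symbols of $\sigma^+$. Let $P$ be the relation defined by $\psi$ in $M$. We show by induction on $\psi$ that, eventually, $\psi^\circ$ and $P$ hold of the same local tuples in $D$.

Lemma \ref{l:lift}(b) handles atoms, Boolean connectives, dummy variables and the application of a fixpoint to terms. Consider $\exists\vec y\,(\alpha\wedge\chi)$, and let $Q$ be the relation that $\alpha\wedge\chi$ defines in $M$ on the variables of $\alpha$. It consists of small tuples. In $D$ the guard $\alpha$ holds only of local tuples, so by the induction hypothesis $\alpha\wedge\chi^\circ$ eventually defines $Q^D$. Now apply Lemma \ref{l:lift}(c).

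Consider a fixpoint $\mu X\vec x.\chi$. Let $G$ be its operator on admissible relations, and $P$ the least admissible prefixed point. Let $F$ be the operator of $L\vec x\wedge\chi^\circ$ in $D$, and $Z$ its least fixpoint. For each admissible $Q$, the induction hypothesis says that eventually $F(Q^D)=G(Q)^D$. Taking $Q=P$, we get $F(P^D)\subseteq P^D$, and so $Z\subseteq P^D$.

By Lemma \ref{l:lift}(e) there is an admissible $Q$ such that eventually $Z=Q^D$. By (b), we may add to $Q$ all tuples that are not small. Eventually $G(Q)^D=F(Z)=Q^D$, so (d) gives $G(Q)\subseteq Q$. Hence $P\subseteq Q$, and eventually $P^D\subseteq Z$. This completes the induction.

Since $M\Vdash\varphi_0$, eventually $D\models\varphi_0^\circ$. Guards hold only of local tuples. So the truth of a $\GF$-formula at a local tuple depends only on the local tuples in the values of its relation variables. Comparing approximation stages, we see that inserting $L$ does not change the local part of any fixpoint. Thus eventually $D\models\varphi_0$, and such a $D$ exists because every finite $\Delta\subseteq\Lambda$ has a $\Delta$-model.
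\end{proof}

\subsection{Guarded negation and parameters}

We now allow arbitrary existential quantification and fixpoints with parameters. Consider a sentence in which no variable is bound twice. Working from the outside in, define the \emph{parameters} $\pr(X)$ of a fixpoint $\mu X\vec x.\chi$ as its free individual variables, together with $\pr(Y)$ for each relation variable $Y$ free in it. For a subformula $\psi$, let $\fv(\psi)$ consist of its free individual variables, together with $\pr(Y)$ for each $Y$ free in $\psi$.

A \emph{guard} for a set of variables is an existential positive first-order $\sigma$-formula which implies that any two of these variables are equal or occur together in a tuple of some relation. This includes atomic guards and clique guards. For at most one variable, $\exists y\,(y=y)$ is a guard.

\begin{defi}
A fixpoint is \emph{guarded} if it has the form $\mu X\vec x.(\gamma\wedge\chi)$ with $\gamma$ a guard for $\vec x$. A \emph{GN-sentence} is an LFP-sentence such that:
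\begin{enumerate}
\item every negation occurs in the form $\gamma\wedge\neg\chi$, with $\gamma$ a guard for $\fv(\chi)$;
\item every fixpoint under an odd number of negations is guarded.
\end{enumerate}
\end{defi}

The parameters of a guarded fixpoint need not be guarded. All sentences of guarded negation fixpoint logic \cite{BCS} are GN-sentences with guarded fixpoints.

For the rest of the section we are in the general case, and $\varphi_0$ is a GN-sentence. In $D$, a guard implies that the variables it guards form a local tuple. This is because any two of the values share a bag, and finitely many pairwise intersecting subtrees of a tree have a common node. To deal with parameters we need a homomorphism into $M$, which we obtain by omitting a type.

\begin{lemma}\label{l:omit}
There are a $\sigma^+$-structure $U$, a truth relation $U\Vdash\psi(\vec u)$ for tame formulas that obeys the first-order clauses, and a map $h:U\to M$ preserving constants, with the following properties. Here a tuple $\vec u$ is called \emph{local} if $U\Vdash L\vec u$.
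\begin{enumerate}
\item[(a)] Every tame sentence that is eventually true in $D$ is true in $U$.
\item[(b)] For admissible $P$, we have $U\Vdash P\vec u$ if and only if $\vec u$ is local and $h(\vec u)\in P$.
\item[(c)] If $\vec u$ is local and has length less than $k-m$, and $d\in M$, then there is $v$ such that $\vec uv$ is local and $h(v)=d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Introduce a relation symbol for each tame formula without free relation variables, and expand each $D$ accordingly. Let $\mathit{Th}$ be the set of first-order sentences in this countable language that are eventually true in $D$. It is consistent, and modulo $\mathit{Th}$ every first-order formula is equivalent to a tame one.

Each singleton $\{d\}\subseteq M$ is admissible. We claim that $\mathit{Th}$ locally omits the type $\{\neg\{d\}(x)\mid d\in M\}$. Let $\theta(x)$ be consistent with $\mathit{Th}$. Every single element of $D$ is local, so by Lemma \ref{l:lift}(e), $\theta$ is equivalent to some admissible $P$, necessarily non-empty. Choose $d\in P$. By Lemma \ref{l:lift}(c) and (b), $\mathit{Th}$ contains $\exists x\,\{d\}(x)$ and $\forall x\,(\{d\}(x)\to Px)$. So $\theta(x)\wedge\{d\}(x)$ is consistent with $\mathit{Th}$, which proves the claim.

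By the omitting types theorem \cite{CK}, $\mathit{Th}$ has a model $U$ in which every element $u$ satisfies $\{d\}(u)$ for some $d$. Put $h(u)=d$. By Lemma \ref{l:lift}(b) this $d$ is unique and $h$ preserves constants. Item (a) holds by construction.

For (b), $\mathit{Th}$ says that $P$ implies $L$. For each $\vec d$, by Lemma \ref{l:lift}(b), it also says that $L\vec x\wedge\bigwedge_l\{d_l\}(x_l)$ implies $P\vec x$ if $\vec d\in P$, and implies $\neg P\vec x$ otherwise. For (c), apply Lemma \ref{l:lift}(c) to $M^n\times\{d\}$, where $n$ is the length of $\vec u$, and use (b).
\end{proof}

We record some consequences. In $U$, the schemes $(\mathsf{Pre})$ and $(\mathsf{Ind})$ hold for tame formulas, and guards imply locality. A local tuple stays local when entries are deleted, permuted or repeated, or when constants are added. By (b) for the equality relation, $h$ is injective on the entries of a local tuple. Finally, by Lemma \ref{l:lift}(e), for each tame $\xi(\vec x)$ there is an admissible $Q$ with
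\begin{equation}\label{e:def}
U\Vdash\xi(\vec u)\quad\text{if and only if}\quad h(\vec u)\in Q,\qquad\text{for all local }\vec u.
\end{equation}

An \emph{environment} for a subformula $\psi$ of $\varphi_0$ has an assignment $g$ of elements of $U$ to the individual variables. For each $X$ free in $\psi$, it also has an admissible relation $P_X$ and a tame formula $\xi_X(\vec x,\vec z)$, where $\vec z$ lists $\pr(X)$. We write $M\Vdash\psi$ if $\psi$ holds in $M$ under $h\circ g$ and the $P_X$. We write $U\Vdash\psi$ if $\psi^\circ$, with the $\xi_X$ substituted for the $X$, holds in $U$ under $g$.

Call $X$ \emph{sound} if $U\Vdash\xi_X(\vec u,g(\vec z))$ implies $h(\vec u)\in P_X$, for all $\vec u$. Call it \emph{full} if the converse implication holds whenever the tuple $\vec u\,g(\vec z)$ is local.

\begin{lemma}\label{l:gn}
Let $\psi$ be a subformula of $\varphi_0$ that is not a negation, and fix an environment for it.
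\begin{enumerate}
\item[(A)] If the relation variables occurring positively in $\psi$ are sound, and those occurring negatively are full, then $U\Vdash\psi$ implies $M\Vdash\psi$.
\item[(B)] If those occurring positively are full, those occurring negatively are sound, and $g(\fv(\psi))$ is local, then $M\Vdash\psi$ implies $U\Vdash\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both items by simultaneous induction. No variable is bound twice, so changing $g$ at a variable bound in $\psi$ does not affect soundness or fullness of the relation variables free in $\psi$.

For $\sigma$-atoms and equalities, use Lemma \ref{l:omit}(b) and injectivity of $h$ on local tuples. For $X\vec t$, the claims are soundness and fullness. Disjunctions, and conjunctions without a negated conjunct, are immediate. For $\exists y\,\chi$, item (A) is immediate, and for (B) we lift a witness using Lemma \ref{l:omit}(c).

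\paragraph{Case: $\psi=\gamma\wedge\neg\chi$.}
For (A), the guard holds in $U$. So it holds in $M$, and $g(\fv(\chi))$ is local. Polarities in $\chi$ are opposite to those in $\psi$, so (B) for $\chi$ excludes $M\Vdash\chi$. For (B), use (B) for $\gamma$ and (A) for $\chi$.

\paragraph{Case: $\psi=[\mu X\vec x.\chi](\vec t\,)$, item (A).}
Let $P_X$ be the value of the fixpoint in $M$, and let $\xi_X$ be the atom $P_X\vec x$. Then $X$ is sound, and it occurs only positively in $\chi$. Suppose $\chi$ holds in $U$ with $\vec x$ sent to a local tuple $\vec u$. By (A) for $\chi$ and $(\mathsf{Pre})$ in $M$, we get $h(\vec u)\in P_X$, and hence $U\Vdash P_X\vec u$. So $(\mathsf{Ind})$ in $U$ shows that the fixpoint in $U$ is contained in $P_X$. Thus $U\Vdash\psi$ implies $h(g(\vec t\,))\in P_X$, as required.

\paragraph{Case: $\psi=[\mu X\vec x.\chi](\vec t\,)$, item (B).}
Let $\xi_X(\vec x,\vec z)$ be $[\mu X\vec x.\chi]^\circ(\vec x)$, with the formulas $\xi_Y$ substituted for its free relation variables. By the definition of parameters, its free variables are among $\vec x$ and $\vec z=\pr(X)$. Choose $Q$ for $\xi_X$ by (\ref{e:def}), and put
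$$P_X=\{\vec d\mid(\vec d,h(g(\vec z)))\in Q\}.$$
This relation is admissible. For local $\vec u\,g(\vec z)$, we have $U\Vdash\xi_X(\vec u,g(\vec z))$ if and only if $h(\vec u)\in P_X$. In particular, $X$ is full.

We show that $P_X$ is a prefixed point in $M$. Suppose $\chi$ holds in $M$ with $\vec x$ sent to $\vec d$. Since $g(\vec z)$ is local, repeated use of Lemma \ref{l:omit}(c) gives $\vec u$ such that $h(\vec u)=\vec d$ and $\vec u\,g(\vec z)$ is local. The set $\fv(\chi)$ is contained in $\vec x\vec z$, so (B) for $\chi$ applies with $\vec x$ sent to $\vec u$. By $(\mathsf{Pre})$ in $U$ we get $U\Vdash\xi_X(\vec u,g(\vec z))$, and so $\vec d\in P_X$.

By $(\mathsf{Ind})$ in $M$, it follows that $M\Vdash\psi$ implies $h(g(\vec t\,))\in P_X$. As $g(\vec t\,)g(\vec z)$ is local, fullness gives $U\Vdash\psi$.
\end{proof}

\begin{theo}[Completeness]\label{t:gn}
If a GN-sentence is unsatisfiable, then \Fix{} proves its negation. In particular, \Fix{} proves every valid GN-sentence in which all fixpoints are guarded.
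\end{theo}

\begin{proof}
Suppose $\neg\varphi_0$ is not provable. Then $M\Vdash\varphi_0$, and Lemma \ref{l:gn}(B) gives $U\Vdash\varphi_0^\circ$. By Lemma \ref{l:omit}(a), $\neg\varphi_0^\circ$ is not eventually true in $D$. So there is a $D$ that satisfies $\varphi_0^\circ$ and in which $L$ expresses locality in the finitely many relevant arities. In this $D$, inserting $L$ into a guarded fixpoint changes nothing. Every other fixpoint lies under an even number of negations, so by monotonicity inserting $L$ there can only strengthen the sentence. Hence $D\models\varphi_0$.

For the second statement, given such a valid sentence $\varphi$, apply the first to $\exists y\,(y=y)\wedge\neg\varphi$.
\end{proof}

Both conditions on GN-sentences are needed. The reductions are standard.

\begin{prop}
If either condition in the definition of a GN-sentence is dropped, the set of unsatisfiable sentences is not recursively enumerable.
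\end{prop}

\begin{proof}
With unrestricted negation, a single unary fixpoint in positive position can say that a linear order is finite. The claim then follows from Trakhtenbrot's theorem.

For the second condition we follow \cite{Shm}. Given a context-free grammar $\mathcal G$, there is a negation-free LFP-sentence $\psi_{\mathcal G}$ saying that some path from a point in $A$ to a point in $B$ spells a word generated by $\mathcal G$. The sentence $\psi_{\mathcal G}\wedge(\exists y\,(y=y)\wedge\neg\psi_{\mathcal G'})$ meets the first condition. It is unsatisfiable exactly when the language of $\mathcal G$ is included in that of $\mathcal G'$. This inclusion problem is undecidable and co-recursively enumerable, so it is not recursively enumerable.
\end{proof}

\section{Concluding remarks}

For all the logics considered here, a sound circular calculus can prove no sentence that is out of reach of induction. Our argument is economical because it uses Theorems \ref{t:wal} and \ref{t:jw} as black boxes. The price is that the type formulas may be of non-elementary size, and it would be interesting to find small axiom instances that suffice.

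Three further questions are left open. First, the invariants used for Theorem \ref{t:gn} are general LFP-formulas, and we do not know whether guarded negation invariants suffice, as guarded ones do in Theorem \ref{t:gf}. Second, Proposition \ref{p:nocut} concerns the standard labelled rules, and does not exclude cut-free circular systems with richer sequents. Third, Lemma \ref{l:root} depends on the freedom to duplicate subtrees, so the combination of converse with counting modalities will need a different argument.

\begin{thebibliography}{99}

\bibitem{AELMV} B.~Afshari, S.~Enqvist, G.~E. Leigh, J.~Marti and Y.~Venema. Proof systems for two-way modal $\mu$-calculus. \emph{Journal of Symbolic Logic} 90(3):1211--1260, 2025.

\bibitem{AJL} B.~Afshari, G.~J\"ager and G.~E. Leigh. An infinitary treatment of full mu-calculus. In \emph{WoLLIC}, 2019.

\bibitem{AL} B.~Afshari and G.~E. Leigh. Cut-free completeness for modal mu-calculus. In \emph{LICS}, 2017.

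\bibitem{BCS} V.~B\'ar\'any, B.~ten Cate and L.~Segoufin. Guarded negation. \emph{Journal of the ACM} 62(3), 2015.

\bibitem{BBV} M.~Benedikt, P.~Bourhis and M.~Vanden Boom. A step up in expressiveness of decidable fixpoint logics. In \emph{LICS}, 817--826, 2016.

\bibitem{BT} S.~Berardi and M.~Tatsuta. Classical system of Martin-L\"of's inductive definitions is not equivalent to cyclic proofs. \emph{Logical Methods in Computer Science} 15(3), 2019.

\bibitem{CK} C.~C. Chang and H.~J. Keisler. \emph{Model Theory}, third edition, Section 2.2. North-Holland, 1990.

\bibitem{DasG} A.~Das and M.~Girlando. Cyclic proofs, hypersequents, and transitive closure logic. In \emph{IJCAR}, 2022.

\bibitem{DG} G.~De Giacomo. Eliminating ``converse'' from converse PDL. \emph{Journal of Logic, Language and Information} 5(2), 1996.

\bibitem{Flat} S.~Enqvist. Flat modal fixpoint logics with the converse modality. arXiv:1710.04628, 2017.

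\bibitem{Enq} S.~Enqvist. A circular proof system for the hybrid $\mu$-calculus. arXiv:2001.04971, 2020.

\bibitem{Fre} T.~French. \emph{Bisimulation Quantifiers for Modal Logics}. PhD thesis, University of Western Australia, 2006.

\bibitem{GtC} A.~Gheerbrant and B.~ten Cate. Complete axiomatizations of fragments of monadic second-order logic on finite trees. \emph{Logical Methods in Computer Science} 8(4), 2012.

\bibitem{GHO} E.~Gr\"adel, C.~Hirsch and M.~Otto. Back and forth between guarded and modal logics. \emph{ACM Transactions on Computational Logic} 3(3), 2002.

\bibitem{GW} E.~Gr\"adel and I.~Walukiewicz. Guarded fixed point logic. In \emph{LICS}, 1999.

\bibitem{JW} D.~Janin and I.~Walukiewicz. On the expressive completeness of the propositional mu-calculus with respect to monadic second order logic. In \emph{CONCUR}, 1996.

\bibitem{Jun} N.~Jungteerapanich. \emph{Tableau Systems for the Modal $\mu$-Calculus}. PhD thesis, University of Edinburgh, 2010.

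\bibitem{Klo} J.~Kloibhofer. A note on the incompleteness of Afshari \& Leigh's system Clo. Preprint, 2023.

\bibitem{KV} J.~Kloibhofer and Y.~Venema. Interpolation for the two-way modal $\mu$-calculus. arXiv:2505.12899, 2025.

\bibitem{Koz} D.~Kozen. Results on the propositional $\mu$-calculus. \emph{Theoretical Computer Science} 27:333--354, 1983.

\bibitem{Mak} J.~A. Makowsky. Algorithmic uses of the Feferman--Vaught theorem. \emph{Annals of Pure and Applied Logic} 126:159--213, 2004.

\bibitem{Par} R.~Parikh. The completeness of propositional dynamic logic. In \emph{MFCS}, 1978.

\bibitem{SV} U.~Sattler and M.~Y. Vardi. The hybrid $\mu$-calculus. In \emph{IJCAR}, 2001.

\bibitem{Shm} O.~Shmueli. Equivalence of Datalog queries is undecidable. \emph{Journal of Logic Programming} 15(3), 1993.

\bibitem{Sti} C.~Stirling. A proof system with names for modal mu-calculus. \emph{EPTCS} 129:18--29, 2013.

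\bibitem{Tam} K.~Tamura. Tableau consequence under positive contexts: a reconstruction of Walukiewicz's completeness proof. arXiv:2611.30009, 2026.

\bibitem{Var} M.~Y. Vardi. Reasoning about the past with two-way automata. In \emph{ICALP}, 1998.

\bibitem{Wal} I.~Walukiewicz. Completeness of Kozen's axiomatisation of the propositional $\mu$-calculus. \emph{Information and Computation} 157:142--182, 2000.

\end{thebibliography}

\end{document}
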